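\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newenvironment{problem}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries Problem #1.}]}{\end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\T}{\Theta}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\operatorname{div}}

\begin{document}

\title[Planar Droplets via a Calibration Identity]{Existence of Planar Liquid Crystal Droplets via a Calibration Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

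\begin{abstract}
We give a short proof of the theorem of Geng and Lin that the planar liquid crystal droplet problem with tangential anchoring and prescribed area has a minimizer, and that the optimal droplet has two cusps. The anchoring condition is rewritten as one integral identity. This identity survives weak convergence, and it forces the limit of a minimizing sequence to be a simple curve with the correct boundary values. Neither a priori regularity of the boundary nor a Sobolev extension theorem is used. Separately from the existence proof, we also recover the chord-arc, VMO and $H^{3/2}$ properties of the boundary.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}

A nematic droplet in an isotropic fluid takes its shape from a competition between surface tension and elasticity. When the molecules prefer to lie along the interface, one observes spindle-shaped droplets called \emph{tactoids}; see \cite{PS,BOS}. In the one-constant Oseen--Frank model with strong tangential anchoring, a planar droplet $\Om$ and its unit director field $n$ minimize
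\[
\int_\Om|\na n|^2+\mathrm{Per}(\Om),\qquad |\Om|\ \text{prescribed},\quad n\ \text{tangent to }\pa\Om.
\]
The obstacle to the direct method is that the boundary condition involves the tangent of the unknown boundary. Along a minimizing sequence the boundaries might oscillate, or fold into thin spikes and cracks.

Lin and Poon \cite{LP} obtained minimizers among convex domains. Li and Wang \cite{LW} replaced convexity by a uniformity condition on the domains, combined with outer minimality in the tangential case. Giacomini and Paparini \cite{GP} proved existence in a larger class, in which a droplet is allowed to have cracks. Geng and Lin \cite{GL} solved the planar problem for symmetric droplets bounded by simple curves, with no convexity or uniformity assumption. Their existence proof rests on a priori estimates. They prove a two-point condition for every curve of finite energy, extend the director to the whole plane by the theorems of Ahlfors \cite{Ahlfors} and Jones \cite{Jones} on quasidisks, and use the extension to prove a uniform chord-arc bound. They then pass to the limit, and find the cusps by a blow-up argument.

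In this paper we prove their theorem without any of these estimates. The director rotated by a right angle is a unit vector field $N$ that equals the outer normal on the boundary. If $\g$ is the arc-length parameterization of the boundary of the region $D$, the divergence theorem gives
\[
\int \varphi(\g(t))\,dt=\int_D\di(\varphi N)\qquad\text{for all test functions }\varphi .
\]
The tangent $\g'$ does not appear here, so the identity passes to the limit. Its left side counts the limit curve with multiplicity. Our main observation, Proposition \ref{converse}, is that the identity alone makes this curve admissible. The right side supplies at most one unit of length for each side of the curve on which $D$ lies. This excludes spikes. Along a crack it forces $N$ to take opposite values on the two sides, which costs infinite energy at the tip.

The closest earlier argument is in \cite[Theorem 4.2]{LW}, where the case $\varphi=1$ of the identity is used to preserve the normal anchoring condition along a sequence of uniform domains. What we add is its localization along the parameterized curve, which makes uniformity unnecessary. From \cite{GL} we borrow the ideas of continuing the director below the axis of symmetry, of passing to the limit in a Gauss--Green formula, and of excluding disconnected droplets by scaling. The logarithmic cost of a jump in boundary values is classical, and a quantitative form of it underlies \cite[Lemma 2.2]{GL}. No result of these papers is used in our proofs.

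\subsection{Mathematical Formulation}
We follow the setting of \cite{GL}. The droplet is symmetric about the horizontal axis, and only its upper half is considered. Points of the plane are written $z=(\xi,\eta)$. The upper boundary is a curve $\G$ of length $l=l(\G)$, with a parameterization $\g=(x,y):[0,l]\to\R^2$ such that
\begin{itemize}
\item[(i)] $\g$ is Lipschitz and injective, and $|\g'|=1$ almost everywhere;
\item[(ii)] $\g(0)=(-a,0)$ and $\g(l)=(a,0)$ for some $a>0$;
\item[(iii)] $x$ is nondecreasing and $y\ge0$;
\item[(iv)] $\G$ meets the axis in a set of zero length.
\end{itemize}
Thus $\G$ may contain vertical segments and may touch the axis. Let $\Om_\G$ be the open region between $\G$ and the axis. For the director $n=(\cos\T,\sin\T)$ the anchoring condition reads
\begin{equation}\label{bc}
\T=0\ \text{ on }[-a,a]\times\{0\},\qquad \T(\g(t))=\theta(t):=\arcsin y'(t)\ \text{ on }\G .
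\end{equation}
These conditions are imposed $\HH$-almost everywhere. Here a function $u$ on an open set $U$ has \emph{boundary value} $u^*(z)$ at $z\in\pa U$ if
\begin{equation}\label{trace}
\lim_{r\to0}\frac1{r^2}\int_{U\cap B(z,r)}\min\{1,|u-u^*(z)|\}=0 .
\end{equation}
For bounded $u$ this is the usual trace, the one in the Gauss--Green formulas of \cite{GL,LW}.

We call $(\G,\T)$ an \emph{admissible pair of area $v$} if $\G$ satisfies (i)--(iv), $|\Om_\G|=v$, and $\T\in H^1_{\rm loc}(\Om_\G)$ satisfies \eqref{bc} and $\na\T\in L^2(\Om_\G)$. Its energy is
\[
E(\G,\T)=\int_{\Om_\G}|\na\T|^2+l(\G).
\]
Truncating $\T$ at $\pm\pi/2$ preserves admissibility and does not increase the energy. The class $\mathcal G_v$ of \cite{GL} consists of the curves that form an admissible pair of area $v$ with a harmonic function $\T$.

\begin{problem}{P}
Minimize $E(\G,\T)$ over $\G\in\mathcal G_v$, with $\T$ the harmonic extension of the data \eqref{bc}.
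\end{problem}

In Section 2 we show that the calibration identity characterizes the anchoring condition. In Section 3 we deduce that Problem P has a solution, and that the solution has two cusps. These are Theorem 3.1 and Lemmas 2.1 and 3.2 of \cite{GL}, in the numbering of the arXiv version. Section 4 is not needed for existence, and gives a brief derivation of the boundary regularity found in \cite[Section 2]{GL}.

\section{Geometric properties of $\G$ and $\Om_\G$}
\subsection{Profiles and the Gauss--Green formula}

We need a class of curves that contains the limits of admissible ones. A \emph{profile} is a $1$-Lipschitz map $\g=(x,y):\R\to\R^2$ such that $x$ is nondecreasing, $y\ge0$, and outside some bounded interval $y=0$ and $x'=1$. It need not be injective or have unit speed. Each \emph{fiber} $x^{-1}(\xi)$ is a nonempty compact interval, and all but countably many fibers are points. We set
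\[
f(\xi)=\min\{y(t):x(t)=\xi\},\qquad D=\{(\xi,\eta):\eta<f(\xi)\}.
\]
A curve satisfying (i)--(iv) becomes a profile when it is continued along the axis in both directions, and then $\Om_\G=D\cap\{\eta>0\}$.

\begin{lemma}\label{profiles}
Let $\g$ be a profile.
\begin{enumerate}
\item $D$ is open and $\pa D\subset\g(\R)$. If $x^{-1}(\xi)=[\alpha,\beta]$, then $f$ has the one-sided limits $f(\xi-)=y(\alpha)$ and $f(\xi+)=y(\beta)$.
\item If profiles $\g_i$ converge uniformly to $\g$, then $f_i\to f$ almost everywhere, and each compact subset of $D$ lies in $D_i$ for large $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\g_i\to\g$ uniformly and $x_i(t_i)\to\xi$. Then $(t_i)$ is bounded and its limit points lie in $x^{-1}(\xi)$. So the limit points of $y_i(t_i)$ lie in the interval $y(x^{-1}(\xi))$. Hence $\liminf f_i(\xi_i)\ge f(\xi)$ whenever $\xi_i\to\xi$, and $f_i(\xi)\to f(\xi)$ if the fiber is a point. This gives (2). For $\g_i=\g$ the same observation shows that the points below the curve and the points above it form two open sets, which partition $\R^2\setminus\g(\R)$. Finally, $t\to\alpha$ as $x(t)\to\xi$ from the left, and $t\to\beta$ as $x(t)\to\xi$ from the right.
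\end{proof}

The next lemma is a standard form of the divergence theorem. We derive it from three textbook facts about functions of bounded variation in a disk $B$.
\begin{itemize}
\item[(a)] The gradient of the indicator of a set of finite perimeter is $-\nu\HH$ restricted to its reduced boundary. At each point of that boundary, the blow-ups of the set converge in $L^1_{\rm loc}$ to the half-plane with outer normal $\nu$ \cite[Theorem 3.59]{AFP}.
\item[(b)] If $K$ is closed and $\HH(K\cap B)<\infty$, every bounded function in $W^{1,1}(B\setminus K)$ belongs to $BV(B)$ \cite[Proposition 4.4]{AFP}.
\item[(c)] Let $w\in BV(B)$ and let $K\subset B$ be rectifiable with unit normal $\nu$. At $\HH$-almost every point of $K$, $w$ has limits in the mean $w^\pm$ over the half-disks on the sides $\pm\nu$. On $K$, the gradient of $w$ equals $(w^+-w^-)\nu\HH$ \cite[Theorem 3.77]{AFP}.
\end{itemize}

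\begin{lemma}\label{green}
Let $\g$ be an injective profile, and let $u\in H^1_{\rm loc}(D)$ be bounded with $\na u\in L^2(D)$. Then $u$ has a boundary value $u^*$ at $\HH$-almost every point of $\g(\R)$, and for every compactly supported Lipschitz function $\varphi$,
\begin{equation}\label{GG}
\int_D\na(\varphi u)=\int_\R\varphi(\g)\,u^*(\g)\,(-y',x')\,dt .
\end{equation}
The integrand on the right is understood to be zero where $\g'=0$.
\end{lemma}

\begin{proof}
By mollification we may take $\varphi$ smooth. First let $u=1$, and put $\Phi(\xi,\eta)=\int_{-\infty}^\eta\varphi(\xi,s)\,ds$. Integrating in $\eta$ and substituting $\xi=x(t)$, we get
\[
\int_D\pa_\eta\varphi=\int_\R\varphi(\g)x'\,dt,\qquad
\int_D\pa_\xi\varphi=\int_\R\pa_\xi\Phi(\g)x'\,dt=-\int_\R\varphi(\g)y'\,dt,
\]
because $(\Phi\circ\g)'$ has integral zero. Since $\g$ is injective, this says that $D$ has locally finite perimeter, and that its reduced boundary is $K=\g(\R)$ up to a null set, with outer normal $\nu=(-y',x')/|\g'|$.

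For general $u$, the function $w=u\chi_D$ is locally $BV$ by (b). By (a) and (c), at almost every point of $K$ we have $w^+=0$, while $w^-$ is the boundary value of $u$. So the gradient of $w$ is $\chi_D\na u$ off $K$ and $-u^*\nu\HH$ on $K$. This is \eqref{GG}.
\end{proof}

\subsection{The calibration identity}

Let $\g$ be a profile. Let $\T\in H^1_{\rm loc}(D)$ satisfy $|\T|\le\pi/2$, $\na\T\in L^2(D)$, and $\T=0$ below the axis. Put $N=(-\sin\T,\cos\T)$. We say that $(\g,\T)$ is \emph{calibrated} if
\begin{equation}\label{cal}
\int_\R\varphi(\g(t))\,dt=\int_D\di(\varphi N)
\end{equation}
for every compactly supported Lipschitz function $\varphi$.

\begin{lemma}\label{direct}
Let $(\G,\T)$ be admissible with $|\T|\le\pi/2$. Continue $\G$ along the axis, and extend $\T$ by zero to $D$. Then $(\g,\T)$ is calibrated.
\end{lemma}

\begin{proof}
Near a point of $D$ on the axis, $\Om_\G$ is a half-disk and $\T$ has zero trace on its diameter. Hence $\T\in H^1_{\rm loc}(D)$. By (iv), up to a null set $\g(\R)$ consists of $\G\cap\{\eta>0\}$ and two open rays of the axis. On the first part \eqref{bc} holds, and on the rays $\T^*=0$ and $\g'=(1,0)$. Since $x'\ge0$ and $|\g'|=1$, in both cases $N^*(\g)=(-y',x')$. Now apply \eqref{GG} to the components of $N$.
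\end{proof}

The converse is the key step of the paper.

\begin{proposition}\label{converse}
If $(\g,\T)$ is calibrated, then $\g$ is injective, and for almost every $t$ we have $|\g'(t)|=1$ and $\T^*(\g(t))=\arcsin y'(t)$.
\end{proposition}

\begin{proof}
Since $x$ is monotone, injectivity can only fail within a fiber $[\alpha,\beta]$ with $\alpha<\beta$. Translate so that $x=0$ on this fiber, and put
\[
p=y(\alpha)=f(0-),\qquad q=y(\beta)=f(0+),\qquad m=\min_{[\alpha,\beta]}y=f(0).
\]

\emph{Step 1: the time spent at each height.} Let $u=-\sin\T$ be the first component of $N$. For each $h<p$, the set $D$ contains a half-strip $(-\delta,0)\times(-\infty,h)$. So on the line $\xi=0$ the function $u$ has a trace $u^-(\eta)$ from the left for almost every $\eta<p$. In the same way it has a trace $u^+(\eta)$ from the right for almost every $\eta<q$.

In \eqref{cal} take $\varphi=\psi(\eta)(1-|\xi|/\e)_+$ with $\psi\in C_c^\infty(\R)$, and let $\e\to0$. On the right, all terms tend to zero except the integral of $u\,\pa_\xi\varphi$, which is
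\[
\int_\R\psi(\eta)\Big(\frac1\e\int_{-\e}^0u\chi_D\,d\xi-\frac1\e\int_0^\e u\chi_D\,d\xi\Big)d\eta .
\]
For $\eta>p$ the first average vanishes when $\e$ is small, and for almost every $\eta<p$ it tends to $u^-(\eta)$. The second behaves likewise, with $q$ and $u^+$. By dominated convergence,
\begin{equation}\label{time}
\int_\alpha^\beta\psi(y(t))\,dt=\int_\R\psi k\,d\eta,\qquad
k=u^-\chi_{\{\eta<p\}}-u^+\chi_{\{\eta<q\}} .
\end{equation}
In other words, during $[\alpha,\beta]$ the function $y$ spends time $\int_Jk$ in any interval $J$. Note that $|u^\pm|\le1$.

\emph{Step 2: there is no crack.} Suppose that $m<\min\{p,q\}$. The $1$-Lipschitz function $y$ goes down from $p$ to $m$ and then up to $q$. It therefore spends time at least $2|J|$ in each interval $J\subset(m,\min\{p,q\})$. Thus $k\ge2$ almost everywhere on $(m,\min\{p,q\})$, which forces
\[
u^-=1\quad\text{and}\quad u^+=-1\quad\text{there}.
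\]
Let $z_0=(0,m)$. For small $\rho$, the disk $B(z_0,\rho)$ with its upward vertical radius removed lies in $D$. Along almost every circle $\pa B(z_0,r)$ with $r<\rho$, the function $u$ passes from $1$ on the left of this radius to $-1$ on its right. By the Cauchy--Schwarz inequality on each circle,
\[
\int_D|\na\T|^2\ge\int_D|\na u|^2\ge\int_0^\rho\frac{4}{2\pi r}\,dr=\infty,
\]
a contradiction.

\emph{Step 3: $\g$ is injective.} We now know that $m=\min\{p,q\}$, so $y$ spends no time below $\min\{p,q\}$. By \eqref{time}, $k=0$ above $\max\{p,q\}$, and $|k|\le1$ between $p$ and $q$. Therefore
\[
\beta-\alpha=\int_\R k\le|p-q|=|y(\beta)-y(\alpha)| .
\]
As $y$ is $1$-Lipschitz, it is affine with slope $\pm1$ on $[\alpha,\beta]$. Hence $\g$ is injective.

\emph{Step 4: the boundary values.} Lemma \ref{green} now applies, and it turns \eqref{cal} into
\[
\int_\R\varphi(\g)\big[1-(\cos\T^*(\g),\sin\T^*(\g))\cdot\g'\big]\,dt=0 .
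\]
Since $\g$ is a homeomorphism onto a closed set and $\varphi$ is arbitrary, the bracket vanishes almost everywhere. But $|\g'|\le1$, so $\g'=(\cos\T^*(\g),\sin\T^*(\g))$. Together with $|\T^*|\le\pi/2$, this proves the proposition.
\end{proof}

\section{Existence of minimizers}

\begin{theorem}\label{existence}
For every $v>0$, Problem P has a solution. Every solution meets the axis only at its two endpoints.
\end{theorem}

\begin{proof}
Let $M_0$ be the infimum of $E$ over all admissible pairs of area $v$, harmonic or not. It suffices to show that $M_0$ is attained. Indeed, in a minimizing pair $\T$ is harmonic, as variations in $C_c^\infty(\Om_\G)$ show, so the pair solves Problem P.

We first check that $M_0<\infty$. Take the graph of $g(\xi)=\frac{15v}{16}(1-\xi^2)^2$ over $[-1,1]$, with $\T=(\eta/g)\arctan g'$. The function $g'^2/g$ is bounded, and
\[
|\pa_\xi\T|\le|g''|+\frac{g'^2}{g},\qquad \int_0^{g(\xi)}|\pa_\eta\T|^2\,d\eta\le\frac{g'^2}{g}.
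\]
So this pair is admissible.

\emph{Step 1: compactness.} Let $(\G_i,\T_i)$ be a minimizing sequence with $|\T_i|\le\pi/2$, and let $(\g_i,\T_i)$ be the calibrated pairs given by Lemma \ref{direct}. The lengths $l_i$ are bounded. By the Arzel\`a--Ascoli theorem we may assume that $l_i\to l$, and that $\g_i$ converges uniformly on $\R$ to a profile $\g$ with $y=0$ outside $(0,l)$. The functions $f_i$ are uniformly bounded and supported in a fixed interval, so Lemma \ref{profiles} gives
\[
|D_i\triangle D|=\int_\R|f_i-f|\to0,\qquad \int_\R f=v .
\]
By the same lemma, each compact subset of $D$ eventually lies in $D_i$. By Rellich's theorem and a diagonal argument, we may assume that $\T_i\to\T$ weakly in $H^1_{\rm loc}(D)$ and almost everywhere in $D$. Then $|\T|\le\pi/2$, $\T=0$ below the axis, and by lower semicontinuity
\begin{equation}\label{lsc}
\int_D|\na\T|^2+l\le M_0 .
\end{equation}

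\emph{Step 2: the limit is calibrated.} Fix $\varphi$. The left side of \eqref{cal} passes to the limit because $\g_i\to\g$ uniformly. For the right side, note that $N_i\to N$ weakly in $H^1_{\rm loc}(D)$. Hence
\[
\int_K\di(\varphi N_i)\to\int_K\di(\varphi N)\qquad\text{for each compact }K\subset D.
\]
The norms $\|\di(\varphi N_i)\|_{L^2(D_i)}$ are bounded. So the integral over $D_i\setminus K$ is at most $C|(D_i\setminus K)\cap\operatorname{supp}\varphi|^{1/2}$ in absolute value. Letting first $i\to\infty$ and then $K\uparrow D$, we obtain \eqref{cal} for $(\g,\T)$. By Proposition \ref{converse}, $\g$ is injective, it has unit speed, and $\T^*(\g)=\arcsin y'$ almost everywhere.

\emph{Step 3: the limit is a single droplet.} Let $(\alpha_j,\beta_j)\subset(0,l)$ be the components of $\{y>0\}$, and let $\G_j=\g([\alpha_j,\beta_j])$. Injectivity gives $x(\alpha_j)<x(\beta_j)$. The regions $\Om_{\G_j}$ partition $D\cap\{\eta>0\}$, so their areas $v_j>0$ add up to $v$. The function $\T$ has zero trace on the base of each region, since it lies in $H^1_{\rm loc}(D)$ and vanishes below the axis. Thus, after a horizontal translation, $(\G_j,\T)$ is an admissible pair of area $v_j$. By \eqref{lsc}, the energies $E_j$ of these pairs satisfy $\sum_jE_j\le M_0$. In particular $M_0>0$.

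Dilation by $\sqrt{v/v_j}\ge1$ turns the $j$-th pair into one of area $v$. It preserves the Dirichlet integral and multiplies the length by this factor. Hence $M_0\le\sqrt{v/v_j}\,E_j$, and
\[
M_0\ge\sum_jE_j\ge M_0\sum_j\sqrt{v_j/v}.
\]
Since $\sum_jv_j/v=1$, there is exactly one component. It has area $v$ and energy $M_0$, so it is a minimizer.

Finally, any solution of Problem P has energy $M_0$, and the argument of Step 3 applies to it. So its set $\{y>0\}$ is a single interval, which by (iv) is $(0,l(\G))$.
\end{proof}

\begin{rmk}
One could instead read \eqref{bc} in the sense of nontangential limits. At points where the boundary has a tangent, nontangential convergence implies \eqref{trace}. The converse holds for bounded harmonic functions, such as our minimizer, by the mean value property. So the theorem holds under this reading as well.
\end{rmk}

The cusps come from the same identity. Minimality plays no role here.

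\begin{lemma}\label{cusp}
For every admissible pair,
\[
\lim_{t\to0}\frac{y(t)}{a+x(t)}=0\qquad\text{and}\qquad\lim_{t\to l}\frac{y(t)}{a-x(t)}=0 .
\]
\end{lemma}

\begin{proof}
By symmetry we only treat the left endpoint, which we move to the origin. We may assume that $|\T|\le\pi/2$. Subtracting the second component of \eqref{GG} with $u=1$ from \eqref{cal}, we get
\[
\int_\R\varphi(\g)(1-x')\,ds=\int_D\di\big(\varphi\,(N-(0,1))\big).
\]
Here $1-x'\ge0$, $|N-(0,1)|\le|\T|$ and $|\di N|\le|\na\T|$. Choose $0\le\varphi\le1$ equal to $1$ on $B(0,t)$ and to $0$ outside $B(0,2t)$, with $|\na\varphi|\le1/t$. Let $A_t=\Om_\G\cap B(0,2t)$. Each vertical section of $A_t$ is a segment of length at most $2t$ that starts on the axis, where $\T=0$. Thus $\int_{A_t}|\T|\le2t\int_{A_t}|\na\T|$. Since $|\g(s)|\le t$ for $0\le s\le t$,
\[
t-x(t)\le\int_{A_t}\Big(|\na\T|+\frac{|\T|}{t}\Big)\le3\int_{A_t}|\na\T|\le3\sqrt{2\pi}\;t\,\|\na\T\|_{L^2(A_t)}=o(t).
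\]
As $x(t)^2+y(t)^2\le t^2$, it follows that $x(t)/t\to1$ and $y(t)/t\to0$.
\end{proof}

\section{Chord-arc property and $H^{3/2}$ regularity}

Nothing above depends on this section. We include it to recover the rest of the description of the boundary in \cite{GL}. The proof of Proposition \ref{chordarc} condenses the slicing arguments of \cite[Lemma 2.2 and Proposition 2.4]{GL}, and dispenses with their extension of $\T$ to the plane.

Fix an admissible pair with $|\T|\le\pi/2$ and $\int_{\Om_\G}|\na\T|^2\le M$, extended as in Lemma \ref{direct}. By the area formula, for almost every $h>0$ the curve meets the line $\eta=h$ at finitely many \emph{crossings}, at each of which $y'\ne0$. Each upward crossing and the next downward one bound a component of $D\cap\{\eta=h\}$. On this segment $\T$ is absolutely continuous, with end values $\theta>0$ on the left and $\theta<0$ on the right. Here we apply to $\T\chi_D$ the slicing theorem \cite[Theorem 3.108]{AFP}: along almost every horizontal line, the one-sided limits of a $BV$ function at its jump points are its traces.

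\begin{proposition}\label{chordarc}
For all $t_1<t_2$ we have $t_2-t_1\le C(M)\,|\g(t_2)-\g(t_1)|$.
\end{proposition}

\begin{proof}
Let $\ell=t_2-t_1$, $d=|\g(t_2)-\g(t_1)|$ and $b=x(t_2)-x(t_1)\le d$. If $b=0$, the arc is a segment, so assume that $b>0$. Let $\g(t_0)$ be a lowest point of the arc, and put $m=y(t_0)$ and $H=\min\{y(t_1),y(t_2)\}-m$.

At a given height, pair each upward crossing of the arc with the next downward one. The sum of the two values of $|y'|$ is at most the integral of $|\pa_\xi\T|$ between the two points. The only possible unpaired crossings are a first downward one, at heights between $m$ and $y(t_1)$, and a last upward one, at heights between $m$ and $y(t_2)$. The arc lies in a rectangle of area at most $b\ell$. Integration over the heights therefore gives
\[
\int_{t_1}^{t_2}y'^2\,dt\le\sqrt{Mb\ell}+d+2H .
\]
Adding $\int_{t_1}^{t_2}x'^2\,dt\le b$, we find that $\ell\le(M+4)d+4H$.

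It remains to show that $H\le C(M)b$, and we may assume that $H>2b$. The heights that the arc attains with $|\theta|\le\pi/4$ form a set of measure at most $\int_{t_1}^{t_2}x'\,dt=b$. Take $r\in(b,H)$ with $m+r$ outside this set, and let $Q_r$ be the square with center $\g(t_0)$ and side $2r$, parallel to the axes. For almost every such $r$, the top side of $Q_r$ contains a downward crossing $P_-$ of the arc before $t_0$, with $\theta<-\pi/4$. It also contains an upward crossing $P_+$ after $t_0$, with $\theta>\pi/4$.

If the top side has a crossing to the left of $P_-$ or to the right of $P_+$, then $\theta$ has the opposite sign at the nearest one. If it has none, then over the width of $Q_r$ the curve stays above $Q_r$ before $P_-$ and after $P_+$, and it has height at least $m$ in between. In that case $\pa Q_r\setminus[P_-,P_+]\subset D$. Either way, $\T$ varies by at least $\pi/4$ along a connected part of $D\cap\pa Q_r$. Hence
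\[
\Big(\frac\pi4\Big)^2\le8r\int_{D\cap\pa Q_r}|\na\T|^2\,d\HH .
\]
Dividing by $8r$ and integrating over these $r$ gives $M\ge\frac{\pi^2}{128}\log\frac{H}{2b}$, which is the required bound.
\end{proof}

\begin{corol}
The parameterization $\g$ belongs to $H^{3/2}(0,l)$, and
\begin{equation}\label{half}
\int_\R\int_\R\frac{|\g'(s)-\g'(t)|^2}{|s-t|^2}\,ds\,dt\le C(M).
\end{equation}
The unit normal of $\G$ belongs to $\mathrm{VMO}$, and $\G$ is a vanishing chord-arc curve.
\end{corol}

\begin{proof}
By a theorem of Tukia \cite{Tukia}, an $L$-bi-Lipschitz map $\R\to\R^2$ extends to a bi-Lipschitz homeomorphism of $\R^2$ whose constant depends only on $L$. Let $F$ be such an extension of $\g$. It maps one of the half-planes bounded by $\R$ onto $D$, and it preserves limits in the sense \eqref{trace}. So $\T\circ F$ has trace $\theta$ and Dirichlet integral at most $C(M)$. The trace inequality for the half-plane gives \eqref{half}, because $\g'=(\cos\theta,\sin\theta)$.

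For an interval $I=[t_1,t_2]$ we have
\[
2\Big(1-\frac{|\g(t_2)-\g(t_1)|^2}{|I|^2}\Big)=\frac1{|I|^2}\int_I\int_I|\g'(s)-\g'(t)|^2\,ds\,dt .
\]
The right side is at most the part of the integral \eqref{half} over $I\times I$, so it tends to zero uniformly as $|I|\to0$. This is the $\mathrm{VMO}$ property of $\g'$, and hence of the normal. By the left side and Proposition \ref{chordarc}, the ratio of arc to chord tends to $1$ uniformly as the chord shrinks.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L. V. Ahlfors, \emph{Quasiconformal reflections}, Acta Math. 109 (1963), 291--301.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BOS} R. M. W. van Bijnen, R. H. J. Otten and P. van der Schoot, \emph{Texture and shape of two-dimensional domains of nematic liquid crystals}, Phys. Rev. E 86 (2012), 051703.

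\bibitem{GL} Z. Geng and F. Lin, \emph{Two dimensional liquid crystal droplet problem with tangential boundary condition}, arXiv:2106.10668 (2021); published in Arch. Ration. Mech. Anal. 243 (2022).

\bibitem{GP} A. Giacomini and S. Paparini, \emph{A shape optimization problem for nematic and cholesteric liquid crystal drops}, ESAIM Control Optim. Calc. Var. 31 (2025), Paper No. 47.

\bibitem{Jones} P. W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. 147 (1981), 71--88.

\bibitem{LW} Q. Li and C. Wang, \emph{On a variational problem of nematic liquid crystal droplets}, arXiv:2211.01218 (2022).

\bibitem{LP} F.-H. Lin and C.-C. Poon, \emph{On nematic liquid crystal droplets}, in Elliptic and Parabolic Methods in Geometry, A K Peters, 1996, 91--121.

\bibitem{PS} P. Prinsen and P. van der Schoot, \emph{Shape and director-field transformation of tactoids}, Phys. Rev. E 68 (2003), 021701.

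\bibitem{Tukia} P. Tukia, \emph{Extension of quasisymmetric and Lipschitz embeddings of the real line into the plane}, Ann. Acad. Sci. Fenn. Ser. A I Math. 6 (1981), 89--94.

\end{thebibliography}

\end{document}
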